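\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{openproblem}[equation]{Open problem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[The exact range of smoothness for wavelets in metric spaces]{Wavelets beyond Lipschitz smoothness in metric spaces: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{metric space, doubling measure, wavelets, Besov space, capacity, random dyadic cubes}
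\subjclass[2020]{42C40 (Primary); 30L99, 46E36, 28A80, 60D05 (Secondary)}

\begin{document}

\begin{abstract}
In a metric space with a doubling measure, the wavelets of Auscher--Hyt\"onen and Hyt\"onen--Tapiola describe the Besov spaces $B^s_{p,q}$ of smoothness $0<s<1$. In many spaces, however, the Besov scale continues past $s=1$. We determine exactly how far wavelets can follow it: some orthonormal wavelet basis describes $B^s_{p,q}$ if and only if $s<\sigma_p$, where $\sigma_p\in[1,\infty]$ is the decay exponent of a single-scale capacity of balls. In this range the wavelets can be taken H\"older-continuous and boundedly supported. For $p<\infty$, we have $\sigma_p>1$ precisely when no weak tangent of the space carries a curve family of positive $p$-modulus. The same number is the threshold for the $L^p$ boundary exponent of random dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction}

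Much of the usefulness of a wavelet basis comes from the fact that the smoothness of a function can be read from the size of its coefficients. In a metric space $(X,d)$ with a doubling measure $\mu$, regular orthonormal wavelets $\psi^k_\alpha$ were first constructed by Auscher and Hyt\"onen \cite{AH}. Hyt\"onen and Tapiola \cite{HT} then raised their H\"older exponent to any number below one, with a view to function spaces. The kind of statement that one is after is the equivalence
\begin{equation}\label{eq:goal}
 \Big(\sum_k\big[\delta^{-ks}\|\Psi^kf\|_{p}\big]^q\Big)^{1/q}\simeq
 \Big(\sum_k\big[\delta^{-ks}\|\Delta_{\delta^k}f\|_{p}\big]^q\Big)^{1/q},
\end{equation}
where
\[
 \Psi^kf:=\sum_\alpha\langle f,\psi^k_\alpha\rangle\psi^k_\alpha,\qquad
 \Delta_rf(x):=\fint_{B(x,r)}|f(x)-f(y)|\,d\mu(y).
\]
The right side is the intrinsic seminorm of the Besov space $B^s_{p,q}$. For $s$ below the H\"older exponent of the wavelets, this theory has been worked out by He, Wang, Yang and Yuan \cite{HWYY,WHYY}. Together with \cite{HT}, it covers $0<s<1$.

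H\"older continuity cannot take us further in general, since a geodesic space has no non-constant functions of H\"older exponent above one. But the Besov scale need not end at $s=1$. On the Sierpi\'nski carpet it ends at $d_w(p)/p>1$, where $d_w(p)$ is the $p$-walk dimension, and this is where the first-order Sobolev space of the carpet is found \cite{MS,Shi}; see \cite{Bau,KSS} for such critical exponents in general. For post-critically finite self-similar sets, Cao and Qiu \cite{CQ} have obtained expansions in Haar functions and in piecewise harmonic functions, in ranges of $s$ tied to these particular systems. We are not aware of earlier work that decides for which $s$ an equivalence \eqref{eq:goal} is possible in a general space.

In this paper we answer that question. Let $\kappa_p(\eps)$ be the cost of separating a ball from the complement of its double, when differences are measured at the single relative scale $\eps$:
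\[
 \kappa_p(\eps):=\sup_{x\in X,\,R>0}\ \inf\Big\{\frac{\|\Delta_{\eps R}u\|_p}{\mu(B(x,R))^{1/p}}:\ 1_{B(x,R)}\le u\le 1_{B(x,2R)}\Big\}.
\]
Let $\sigma_p\ge1$ be the supremum of those $s$ for which $\kappa_p(\eps)=O(\eps^s)$. Our main result, Theorem~\ref{thm:main}, says that for all $s>0$ and $1\le p,q\le\infty$,
\begin{equation}\label{eq:main}
 \text{\emph{some orthonormal wavelet basis satisfies \eqref{eq:goal}}}\quad\Longleftrightarrow\quad s<\sigma_p .
\end{equation}
Nothing but doubling is assumed. The negative half applies to every exponentially localized basis, however it is constructed. In the positive half the wavelets are H\"older-continuous and have bounded supports. The same threshold governs the Triebel--Lizorkin spaces $F^s_{p,q}$ with $1<q\le p<\infty$.

We also identify the spaces in which wavelets get past $s=1$. For $p<\infty$, this happens if and only if the curves in every weak tangent of $X$ have zero $p$-modulus (Theorem~\ref{thm:tangent}). On the Sierpi\'nski carpet, \eqref{eq:main} gives wavelet bases for all Besov spaces below the Sobolev exponent $d_w(p)/p$. A new feature is that the basis has to depend on $p$. Already for a singular doubling measure on an interval, no basis is nearly optimal for two different values of $p$ (Example~\ref{ex:bernoulli}).

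As in \cite{HT}, we keep the dyadic points fixed and work only with the relation between two consecutive generations, and we absorb constants by making the ratio $\delta$ of the generations small. The difference is that the relation is now derived from near-minimizers of $\kappa_p$ rather than from distance functions, and that its irregularities are controlled in $L^p$ rather than at each point. This produces splines of every $L^p$-smoothness below $\sigma_p$, and also random dyadic cubes with the corresponding boundary estimate (Theorem~\ref{thm:cubes}). We then make the splines orthogonal by an explicit local correction. For $p=\infty$, a by-product is a boundedly supported basis of any H\"older exponent below one; bounded supports were asked for in \cite{AH,HT}. In the converse direction, a randomization over many scales shows that \eqref{eq:goal} forces $\kappa_p(\eps)=o(\eps^s)$, and our construction then improves this to $s<\sigma_p$.

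Several ingredients have a history. The exponent $\sigma_p$ is a measure-weighted relative of the exponents of combinatorial moduli and discrete conductances, whose submultiplicativity is exploited in \cite{BK,CP,Kig}. The use of weak tangents follows an idea of Keith and Laakso \cite{KL}; see \cite{Chen} for relations between walk dimension and curve modulus in spaces that carry a $p$-energy. Defining functions by repeated refinement is classical \cite{Dau,DD}. Gaining orthogonality through auxiliary local functions goes back to Donovan, Geronimo and Hardin \cite{DGH}, and reflections are a familiar way of completing scaling functions to wavelets \cite{LLS}.

Section~\ref{sec:setup} fixes the definitions, and Section~\ref{sec:cutoffs} contains two lemmas on cut-off functions. Section~\ref{sec:refine} treats refinement schemes in general, and Section~\ref{sec:masks} constructs the two schemes that we need. The results on wavelets are stated and proved in Section~\ref{sec:wavelets}, except for the theorem on weak tangents, whose proof is in the Appendix.

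\section{Set-up, norms and the critical exponent}\label{sec:setup}

Let $(X,d)$ be a metric space with at least two points, and let $\mu$ be a Borel measure such that
\[
 0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty
\]
for all open balls. Functions are real-valued, $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and $f_B:=\fint_Bf\,d\mu$. A constant is \emph{structural} if it depends only on $C_\mu$.

We use the following standard facts freely. Balls of comparable radii, at a distance of at most a multiple of these radii, have comparable measures. An $r$-separated set has at most $C_\lambda$ points in a ball of radius $\lambda r$. Boundedly supported Lipschitz functions are dense in $L^p(\mu)$ for $p<\infty$, and $\mu(X)=\infty$ if $X$ is unbounded. We fix a structural integer $N$ such that
\begin{equation}\label{eq:N}
 \text{an $r$-separated set has at most $N$ points in any ball of radius $4r$.}
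\end{equation}
An \emph{$r$-net} is an $r$-separated set $Y$ such that the balls $B(y,r)$, $y\in Y$, cover $X$. By \cite[Theorem 2.4]{HT}, for every $\delta\in(0,1/2)$ there are $\delta^k$-nets $Z^k$, $k\in\Z$, with $Z^k\subseteq Z^{k+1}$. These are the \emph{dyadic points}.

\subsection{Differences and wavelets}

Besides $\Delta_rf$, we need
\[
 \osc_rf(x):=\sup_{y,y'\in B(x,r)}|f(y)-f(y')|,\qquad A_rf(x):=\fint_{B(x,r)}|f|\,d\mu .
\]
The function $\osc_rf$ is lower semicontinuous, and $\Delta_rf\le\osc_rf$. By doubling, $\Delta_rf\le C_\lambda\Delta_{r'}f$ if $r\le r'\le\lambda r$, and
\begin{equation}\label{eq:average}
 |f_{B(y,r)}-f(x)|\le C_\lambda\Delta_{\lambda r}f(x)\qquad\text{if }B(y,r)\subseteq B(x,\lambda r).
\end{equation}
For $s>0$ and $1\le p,q\le\infty$, the Besov and Triebel--Lizorkin seminorms are
\[
 \|f\|_{B^s_{p,q}}:=\big\|\big(\delta^{-ks}\|\Delta_{\delta^k}f\|_p\big)_{k\in\Z}\big\|_{\ell^q},\qquad
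 \|f\|_{F^s_{p,q}}:=\Big\|\big\|\big(\delta^{-ks}\Delta_{\delta^k}f\big)_{k\in\Z}\big\|_{\ell^q}\Big\|_p .
\]
Up to equivalence, they do not depend on $\delta\in(0,1)$. By \eqref{eq:average}, we have $|f(x)-f(y)|\le\Delta_rf(x)+C\Delta_{2r}f(y)$ for $y\in B(x,r)$. Hence
\[
 \|\Delta_rf\|_p\le\Big(\int_X\fint_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)\Big)^{1/p}\le C\|\Delta_{2r}f\|_p ,
\]
so our Besov spaces are those of \cite{Bau,KSS,MS}.

\begin{defin}
A \emph{wavelet basis} with ratio $\delta\in(0,1)$ is an orthonormal basis $\psi^k_\alpha$ of $L^2(\mu)$ (of its mean-zero subspace, if $X$ is bounded) such that
\[
 \int\psi^k_\alpha\,d\mu=0,\qquad
 |\psi^k_\alpha(x)|\le\frac{C\exp(-c\,d(x,y^k_\alpha)/\delta^k)}{\mu(B(y^k_\alpha,\delta^k))^{1/2}} .
\]
Here $c>0$, and each ball of radius $\delta^k$ contains the point $y^k_\alpha$ for at most $C$ indices $\alpha$. The basis is \emph{boundedly supported} if $\psi^k_\alpha$ vanishes outside $B(y^k_\alpha,C\delta^k)$. It is \emph{H\"older-continuous} if, for some $\eta>0$,
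\[
 |\psi^k_\alpha(x)-\psi^k_\alpha(x')|\le C\mu(B(y^k_\alpha,\delta^k))^{-1/2}\big(d(x,x')/\delta^k\big)^\eta .
\]
We define $\|f\|_{b^s_{p,q}}$ and $\|f\|_{f^s_{p,q}}$ like $\|f\|_{B^s_{p,q}}$ and $\|f\|_{F^s_{p,q}}$, with $\Psi^kf$ in place of $\Delta_{\delta^k}f$. The basis \emph{describes} $B^s_{p,q}$ if
\[
 C^{-1}\|f\|_{b^s_{p,q}}\le\|f\|_{B^s_{p,q}}\le C\|f\|_{b^s_{p,q}}\qquad\text{for all }f\in L^p(\mu),
\]
infinite values being allowed. The same terminology is used for $F^s_{p,q}$.
\end{defin}

\subsection{The critical exponent}

\begin{defin}
A \emph{cut-off} for $B(x,R)$ is a measurable $u$ with $1_{B(x,R)}\le u\le1_{B(x,2R)}$. For $1\le p\le\infty$ and $\eps\in(0,1)$, we put
\[
 \kappa_p(\eps):=\sup_{x,R}\ \inf_u\frac{\|\Delta_{\eps R}u\|_p}{\mu(B(x,R))^{1/p}},\qquad
 \sigma_p:=\sup\{s:\ \kappa_p(\eps)=O(\eps^s)\text{ as }\eps\to0\},
\]
where $u$ runs over the cut-offs for $B(x,R)$.
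\end{defin}

Every cut-off satisfies $\Delta_{\eps R}u\le1_{B(x,3R)}$, and a cut-off with Lipschitz constant $1/R$ satisfies $\Delta_{\eps R}u\le\eps$. It follows that $\kappa_p(\eps)\le C\eps$, that $\kappa_p\le C\kappa_{p_0}$ for $p\le p_0$, and that $\kappa_{p_0}^{p_0}\le\kappa_p^p$ for $p\le p_0<\infty$. Thus
\begin{equation}\label{eq:monotone}
 1\le\sigma_{p_0}\le\sigma_p\quad(p\le p_0\le\infty),\qquad \sigma_{p_0}\ge\frac p{p_0}\sigma_p\quad(p\le p_0<\infty).
\end{equation}

\section{Oscillations of cut-off functions}\label{sec:cutoffs}

We shall repeatedly glue constants together by means of cut-offs. The oscillation of the result is controlled as follows.

\begin{lemma}\label{lem:glue}
Let $u_y\ge0$ be functions, finitely many of which are non-zero at any point, and let $c_y$ be vectors in a normed space. Put $U:=\sum_yu_y$ and $v:=U^{-1}\sum_yc_yu_y$. If $U(x),U(x')\ge1$, then
\[
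 \|v(x)-v(x')\|\le\sum_y|u_y(x)-u_y(x')|\,\|c_y-v(x')\| .
\]
\end{lemma}

\begin{proof}
Since $\sum_yu_y(x')(c_y-v(x'))=0$, we have
\[
 U(x)\big(v(x)-v(x')\big)=\sum_y\big(u_y(x)-u_y(x')\big)\big(c_y-v(x')\big).\qedhere
\]
\end{proof}

A near-minimizer in the definition of $\kappa_p$ may have large jumps. The next lemma removes them, at a price that does not depend on $\eps$.

\begin{lemma}\label{lem:flat}
Let $1\le p\le\infty$, $\eps\in(0,1)$ and $\kappa>\kappa_p(\eps)$, and let $n\ge1$ be an integer. Every ball $B(y,R)$ has a cut-off $u$ such that, with $r:=\eps R/(8n)$,
\[
 \osc_ru\le\frac1n\ \text{ everywhere},\qquad \|\osc_ru\|_p\le C_n\,\kappa\,\mu(B(y,R))^{1/p}.
\]
The constant $C_n$ depends only on $n$ and $C_\mu$.
\end{lemma}

\begin{proof}
Let $\lambda:=R/(8n)$, so that $r=\eps\lambda$, and let $T$ be a $\lambda$-net. For $v\in T$, choose a cut-off $u_v$ for $B(v,2\lambda)$ with $\|\Delta_{2r}u_v\|_p\le\kappa\,\mu(B(v,2\lambda))^{1/p}$. The function $\tilde u_v:=A_ru_v$ equals $1$ on $B(v,\lambda)$ and vanishes outside $B(v,5\lambda)$. By \eqref{eq:average}, $\osc_r\tilde u_v\le C\Delta_{2r}u_v$.

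For $i=0,\dots,n-1$, put $R_i:=R+8i\lambda$ and
\[
 U_i:=\max\{\tilde u_v:\ v\in T,\ d(v,y)<R_i+\lambda\},\qquad u:=\frac1n\sum_{i=0}^{n-1}U_i .
\]
Then $U_i=1$ on $B(y,R_i)$ and $U_i=0$ outside $B(y,R_i+6\lambda)$, so $u$ is a cut-off for $B(y,R)$. On a ball of radius $r$, the distance to $y$ varies by less than $2\lambda$. Hence at most one $U_i$ is non-constant there, and $\osc_ru\le1/n$. Finally, $\osc_ru\le\sum_{v\in T\cap B(y,2R)}\osc_r\tilde u_v$. This sum has at most $C_n$ terms, each of norm at most $C\kappa\,\mu(B(y,3R))^{1/p}$.
\end{proof}

\section{Refining functions on the dyadic points}\label{sec:refine}

In this section $\delta\le1/4$, and $Z^k$ are the corresponding dyadic points. We write
\[
 Z^k(x):=Z^k\cap B(x,4\delta^k).
\]
This set is non-empty and has at most $N$ elements.

\begin{defin}
A \emph{system of masks} consists of functions $h^k_z\colon Z^{k+1}\to\R$, where $k\in\Z$ and $z\in Z^k$, such that for some constant $K\ge1$
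\begin{gather}
 h^k_z(w)=0\quad\text{if }d(w,z)\ge2\delta^k,\label{eq:M1}\\
 \sum_zh^k_z=1,\qquad\sum_z|h^k_z|\le K,\label{eq:M2}\\
 h^k_z(z)=1,\qquad h^k_z(z')=0\quad\text{for }z'\in Z^k\setminus\{z\}.\label{eq:M3}
\end{gather}
For such a system and $l\ge k$, we put
\[
 g_k(x):=\max_{w,w'\in Z^{k+1}(x)}\sum_z|h^k_z(w)-h^k_z(w')|,\qquad G_{k,l}:=\prod_{j=k}^{l-1}g_j .
\]
We define $g^*_k(x)\ge g_k(x)$ in the same way, with $w,w'\in Z^{k+1}\cap B(x,6\delta^{k+1})$. The system is \emph{$\tau$-regular in $L^p$} if, for all $k\in\Z$ and $z\in Z^k$,
\[
 g_k^*\le\frac12,\qquad\|1_{B(z,2\delta^k)}g_k^*\|_p\le\tau\,\mu(B(z,\delta^k))^{1/p}.
\]
\end{defin}

The pointwise bound in this definition makes the refinement converge, and the $L^p$ bound determines the smoothness of the limit.

\subsection{The limit functions}

By \eqref{eq:M3}, the formula $f(w)=\sum_{z\in Z^j}f(z)h^j_z(w)$ extends a function from $Z^j$ to $Z^{j+1}$. Starting from $a\colon Z^k\to\R$ and using $j=k,k+1,\dots$, we obtain a function $f$ on the dense set $\bigcup_jZ^j$.

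\begin{lemma}\label{lem:limit}
For a $\tau$-regular system, $f$ extends to a continuous function $S_ka$ on $X$. For $x\in X$ and $l\ge k$,
\begin{equation}\label{eq:osc}
 |S_ka(x)|\le C\max_{Z^k(x)}|a|,\qquad\osc_{\delta^l}(S_ka)(x)\le C\,G_{k,l}(x)\max_{Z^k(x)}|a|,
\end{equation}
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
For $j\ge k$, let $o_j(x)$ be the difference between the largest and the smallest value of $f$ on $Z^j(x)$. If $w\in Z^{j+1}(x)$ and $h^j_z(w)\ne0$, then $d(z,x)<2\delta^j+4\delta^{j+1}\le3\delta^j$. For any number $c$, \eqref{eq:M2} therefore gives
\begin{equation}\label{eq:local}
 f(w)-c=\sum_{z\in Z^j\cap B(x,3\delta^j)}(f(z)-c)\,h^j_z(w),\qquad w\in Z^{j+1}(x).
\end{equation}
Taking for $c$ a value of $f$ on $Z^j(x)$, we get
\[
 o_{j+1}(x)\le g_j(x)\,o_j(x),\qquad|f(w)-f(z)|\le K\,o_j(x)\quad\text{for }w\in Z^{j+1}(x),\ z\in Z^j(x).
\]
As $g_j\le1/2$, the values of $f$ on $Z^j(x)$ converge to a single number $S_ka(x)$ when $j\to\infty$, and
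\begin{equation}\label{eq:tail}
 |S_ka(x)-f(z)|\le2K\,o_j(x),\qquad z\in Z^j(x).
\end{equation}
Clearly $S_ka$ extends $f$, and the case $j=k$ gives the first bound in \eqref{eq:osc}.

Now let $x'\in B(x,\delta^l)$, and let $c$ be a value of $f$ on $Z^l(x)$. Since $Z^l\cap B(x',3\delta^l)\subseteq Z^l(x)$, formula \eqref{eq:local} at $x'$ shows that $|f-c|\le Ko_l(x)$ on $Z^{l+1}(x')$. By \eqref{eq:tail} at $x'$, we obtain $|S_ka(x')-c|\le(K+4K^2)o_l(x)$. Since $o_l(x)\le G_{k,l}(x)o_k(x)$, the second bound follows, and with it the continuity.
\end{proof}

The \emph{limit functions} of the system are $\varphi^k_z:=S_k1_{\{z\}}$, $z\in Z^k$. They are uniformly bounded, and they vanish outside $B(z,3\delta^k)$ because $2/(1-\delta)<3$. Since $G_{k,l}\le2^{k-l}$, they are H\"older-continuous on the scale $\delta^k$, with exponent $\log2/\log(1/\delta)$. Comparing values on the dyadic points, we find that
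\begin{equation}\label{eq:refinement}
 S_ka=\sum_za(z)\varphi^k_z,\qquad\sum_z\varphi^k_z=1,\qquad\varphi^k_z=\sum_{w\in Z^{k+1}}h^k_z(w)\varphi^{k+1}_w .
\end{equation}

\subsection{An estimate for products}

The factors of $G_{k,l}$ live on different scales. Up to a constant per generation, they can be integrated as if they were independent.

\begin{lemma}\label{lem:product}
If the system is $\tau$-regular in $L^p$, then for $l\ge k$ and $z\in Z^k$
\[
 \|1_{B(z,\delta^k)}G_{k,l}\|_p\le(N\tau)^{l-k}\mu(B(z,\delta^k))^{1/p}.
\]
\end{lemma}

\begin{proof}
For $p=\infty$ we have $g_j\le\tau$ almost everywhere, so let $p<\infty$. We use induction on $l-k$, the case $l=k$ being trivial. Consider the balls $B_w:=B(w,\delta^{k+1})$, $w\in Z^{k+1}$, that meet $B(z,\delta^k)$. They cover this ball, lie in $B(z,2\delta^k)$, and overlap at most $N$ times. Moreover, $\sup_{B_w}g_k\le\inf_{B_w}g_k^*$. Hence
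\begin{align*}
 \int_{B(z,\delta^k)}G_{k,l}^p\,d\mu
 &\le\sum_w\inf_{B_w}(g^*_k)^p\int_{B_w}G_{k+1,l}^p\,d\mu
 \le(N\tau)^{(l-k-1)p}\sum_w\int_{B_w}(g_k^*)^p\,d\mu\\
 &\le(N\tau)^{(l-k-1)p}\,N\tau^p\,\mu(B(z,\delta^k)).\qedhere
\end{align*}
\end{proof}

\section{Two systems of masks}\label{sec:masks}

We now construct a non-negative system of masks, which gives splines and random cubes, and an orthogonal system, which gives wavelets. Only one good value of $\eps$ is needed.

\begin{theorem}\label{thm:masks}
Let $1\le p\le\infty$ and $s>0$, and suppose that $\liminf_{\eps\to0}\eps^{-s}\kappa_p(\eps)=0$. Then there are $\delta\le1/60$, $t>s$, and two systems of masks $e^k_z$ and $h^k_z$, both $\tau$-regular in $L^p$ with $\tau=N^{-2}\delta^t$, such that:
\begin{enumerate}
 \item[a)] $1_{B(z,\delta^k/3)}\le e^k_z\le1_{B(z,4\delta^k/3)}$ on $Z^{k+1}$;
 \item[b)] for each $k$, the limit functions $\varphi^k_z$ of the system $h^k_z$ are orthogonal in $L^2(\mu)$, and $\|\varphi^k_z\|_2^2$ is comparable to $\mu(B(z,\delta^k))$.
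\end{enumerate}
\end{theorem}

The proof occupies the next three subsections. We use the structural constants
\[
 L:=(N+1)^4,\qquad\rho:=\frac1{100L},
\]
and three parameters to be fixed at the end: an integer $n\ge4N$, a number $\eps\in(0,1)$, and a number $\kappa>\kappa_p(\eps)$. We put $\delta:=\eps\rho/(48n)$.

\subsection{Non-negative masks}

Fix $k$, and drop it from the notation where convenient. Let $R:=\rho\delta^k$, and let $Y$ be an $R$-net. For $y\in Y$, let $u_y$ be the cut-off for $B(y,R)$ given by Lemma~\ref{lem:flat}. The radius in that lemma is $r=6\delta^{k+1}\le R/8$. Put
\[
 \theta_y:=u_y\Big/\sum_{y'\in Y}u_{y'} .
\]
Then $\sum_y\theta_y=1$ and $N^{-1}1_{B(y,R)}\le\theta_y\le1_{B(y,2R)}$.

Both systems of masks will be restrictions to $Z^{k+1}$ of functions of the form
\begin{equation}\label{eq:form}
 \sum_{y\in Y}c_{y,z}\,\theta_y\quad(z\in Z^k),\qquad\text{where }\sum_z|c_{y,z}|\le K\text{ for every }y .
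\end{equation}
For such masks, Lemma~\ref{lem:glue} in the space $\ell^1(Z^k)$ gives $g^*_k\le2K\sum_y\osc_ru_y$. At most $N$ terms of this sum are non-zero at any point, and only a structural number of them are non-zero somewhere on a ball $B(z,2\delta^k)$. Consequently
\begin{equation}\label{eq:gstar}
 g_k^*\le\frac{2KN}n,\qquad\|1_{B(z,2\delta^k)}g_k^*\|_p\le CKC_n\,\kappa\,\mu(B(z,\delta^k))^{1/p},
\end{equation}
with $C$ structural.

Join two points of $Y$ by an edge if their distance is less than $4R$. Call a component of this graph \emph{small} if it has fewer than $L$ points. The diameter of a small component is less than $4LR=0.04\,\delta^k$. Choose a representative in each small component. For $y\in Y$, let $y_0$ be the representative of its component if this component is small, and let $y_0:=y$ otherwise. Let $\pi(y)\in Z^k$ be a point nearest to $y_0$, chosen as a function of $y_0$. Thus $\pi$ is constant on small components. Define
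\[
 e_z:=\sum_{y:\,\pi(y)=z}\theta_y .
\]
We have $d(y,\pi(y))<1.04\,\delta^k$. If $d(y,z)<0.46\,\delta^k$, then $d(y_0,z)<\delta^k/2$, and so $\pi(y)=z$. Since $2R\le0.02\,\delta^k$, it follows that
\begin{equation}\label{eq:e}
 1_{B(z,0.44\delta^k)}\le e_z\le1_{B(z,1.06\delta^k)},\qquad\sum_ze_z=1 .
\end{equation}

The restrictions $e^k_z$ of these functions to $Z^{k+1}$ form a system of masks with $K=1$, and they satisfy a). By \eqref{eq:gstar} and $n\ge4N$, Lemma~\ref{lem:limit} applies. We denote the limit functions by $\chi^k_z$. They are non-negative, and \eqref{eq:refinement} and \eqref{eq:e} show that
\[
 1_{B(z,0.4\delta^k)}\le\chi^k_z\le1_{B(z,3\delta^k)} .
\]
So they are splines in the sense of \cite{AH,HT}. Their masses
\[
 m^k_z:=\int\chi^k_z\,d\mu
\]
are comparable to $\mu(B(z,\delta^k))$ with structural constants. In particular, these constants do not depend on $n$, $\eps$ or $\kappa$.

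\subsection{Orthogonal masks}

Again fix $k$, and consider the discrete inner product
\[
 [a,b]:=\sum_{w\in Z^{k+1}}a(w)\,b(w)\,m^{k+1}_w .
\]
Let $\gamma_{zz'}:=[e_z,e_{z'}]\ge0$. Integrating the refinement equation of the splines gives
\begin{equation}\label{eq:rowsum}
 \sum_{z'}\gamma_{zz'}=[e_z,1]=m^k_z .
\end{equation}
We call a pair of distinct points $z,z'\in Z^k$ \emph{linked} if $\gamma_{zz'}>0$. For each linked pair we shall cancel $\gamma_{zz'}$ by adding an auxiliary function to $e_z$ and subtracting it from $e_{z'}$. Our treatment of the small components guarantees that there is room for these functions, even if $X$ has isolated points.

\begin{lemma}\label{lem:room}
To the linked pairs one can assign functions $b_{zz'}=-b_{z'z}$ with the following properties.
\begin{enumerate}
 \item[i)] $b_{zz'}$ is a linear combination of functions $\theta_y$, and no $\theta_y$ is used for two different pairs. The coefficients of $\gamma_{zz'}^{1/2}b_{zz'}$ are bounded by a structural constant.
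 \item[ii)] $b_{zz'}$ vanishes on $Z^k$ and outside $B(z,2\delta^k)\cap B(z',2\delta^k)$.
 \item[iii)] $[b_{zz'},b_{zz'}]=1$, and $b_{zz'}$ is orthogonal in $[\cdot,\cdot]$ to every $e_{z''}$ and to the functions assigned to all other pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,z'$ be linked, and pick a point $w$ with $e_z(w)e_{z'}(w)>0$. By \eqref{eq:e}, $w$ is within $1.06\,\delta^k$ of both $z$ and $z'$, and $d(w,Z^k)\ge0.44\,\delta^k$. There are $y,y'\in Y\cap B(w,2R)$ with $\pi(y)=z$ and $\pi(y')=z'$. These points are joined by an edge and $\pi(y)\ne\pi(y')$, so their component is not small. It therefore contains a connected set $Y_{zz'}\ni y$ of exactly $L$ points, and $Y_{zz'}\subseteq B(w,0.06\,\delta^k)$.

We go through the countably many linked pairs in some order, and select $N+1$ points from each $Y_{zz'}$, one at a time. We require that each new point is at distance at least $4R$ from all points selected before. To see that this is possible, suppose that a point selected for a pair $\zeta,\zeta'$ lies within $4R$ of $Y_{zz'}$. Then $\zeta,\zeta'\in B(z,4\delta^k)$. By \eqref{eq:N}, there are at most $N^2(N+1)$ such points, and each of them excludes at most $N$ points of $Y$. Since $N^3(N+1)<L$, a point is always available.

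The functions $\theta_y$ of all the selected points have disjoint supports. If $y$ is selected for $z,z'$, then
\[
 [\theta_y,\theta_y]\ge N^{-2}\sum_{v\in Z^{k+1}\cap B(y,R)}m^{k+1}_v\ge N^{-2}\mu(B(y,R/2))\ge c\,m^k_z\ge c\,\gamma_{zz'},
\]
with $c>0$ structural. For the second inequality, note that the corresponding splines $\chi^{k+1}_v$ sum to one on $B(y,R/2)$.

The $N+1$ functions $\theta_y$ selected for $z,z'$ vanish outside $B(w,0.08\,\delta^k)$, and at most $N$ of the functions $e_{z''}$ are non-zero somewhere on this ball. Hence some combination $b_{zz'}=\sum c_y\theta_y$ with $[b_{zz'},b_{zz'}]=1$ is orthogonal to all $e_{z''}$. From $c_y^2[\theta_y,\theta_y]\le1$ we get $\gamma_{zz'}c_y^2\le1/c$. This proves i) and iii), and ii) follows from the location of $w$.
\end{proof}

We define
\[
 h_z:=e_z+\sum_{z'\text{ linked to }z}\gamma_{zz'}^{1/2}\,b_{zz'} .
\]
The antisymmetry of $b_{zz'}$ gives $\sum_zh_z=1$, and ii) gives \eqref{eq:M1} and \eqref{eq:M3}. By i), the functions $h_z$ have the form \eqref{eq:form} with a structural constant $K$. By iii) and \eqref{eq:rowsum},
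\begin{equation}\label{eq:orth}
 [h_z,h_{z'}]=\gamma_{zz'}-\gamma_{zz'}=0\quad(z\ne z'),\qquad[h_z,h_z]=\sum_{z'}\gamma_{zz'}=m^k_z .
\end{equation}

\subsection{Choice of the parameters}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:masks}]
Since $K$ is structural, we can fix a structural integer $n\ge4KN$. Then $\delta=c_1\eps$, and \eqref{eq:gstar} shows that both systems are $\tau$-regular with $\tau=C_1\kappa$, where $c_1$ and $C_1$ are structural. By assumption, we can choose $\eps$ and $\kappa>\kappa_p(\eps)$ so that $N^2C_1\kappa<(c_1\eps)^s$. Then $N^2\tau=\delta^t$ for some $t>s$.

It remains to prove b). By \eqref{eq:orth}, one refinement step with the masks $h^j_z$ is an isometry from $\ell^2(Z^j,m^j)$ into $\ell^2(Z^{j+1},m^{j+1})$. Hence, for $F:=\varphi^k_z\varphi^k_{z'}$ and every $l\ge k$,
\[
 \int\sum_{w\in Z^l}F(w)\chi^l_w\,d\mu=\sum_{w\in Z^l}F(w)\,m^l_w=
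 \begin{cases}m^k_z,&z=z',\\0,&z\ne z'.\end{cases}
\]
Since $F$ is uniformly continuous and boundedly supported, the left side tends to $\int F\,d\mu$ as $l\to\infty$.
\end{proof}

A first consequence is that the decay of $\kappa_p$ improves itself.

\begin{corollary}\label{cor:improve}
For $s>0$, we have $s<\sigma_p$ if and only if $\liminf_{\eps\to0}\eps^{-s}\kappa_p(\eps)=0$.
\end{corollary}

\begin{proof}
Only the ``if'' part needs proof. Take the splines and the exponent $t>s$ of Theorem~\ref{thm:masks}. Given $B(x,R)$, choose $k$ with $\delta^k\le R/6<\delta^{k-1}$. The sum $u$ of the splines $\chi^k_z$ with $d(z,x)<R+3\delta^k$ is a cut-off for $B(x,R)$. By Lemmas~\ref{lem:limit} and~\ref{lem:product},
\[
 \|\osc_{\delta^l}u\|_p\le C\|1_{B(x,3R)}G_{k,l}\|_p\le C\delta^{(l-k)t}\mu(B(x,R))^{1/p},\qquad l\ge k .
\]
Hence $\kappa_p(\eps)=O(\eps^t)$.
\end{proof}

\subsection{Random dyadic cubes}

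The result of this subsection is not needed for the wavelets, but it shows what the boundary estimate of \cite{HT} becomes in $L^p$. Consider a random dyadic system whose closed cubes of generation $k$ cover $X$ and have diameter at most $C\delta^k$. Put
\[
 \beta^k_r(x):=\Pro\big(B(x,r)\text{ meets at least two cubes of generation }k\big).
\]
We say that the system has \emph{$L^p$ boundary exponent $s$} if, for all $x_0\in X$, $k\in\Z$ and $r\le\delta^k$,
\[
 \|1_{B(x_0,\delta^k)}\beta^k_r\|_p\le C(r/\delta^k)^s\mu(B(x_0,\delta^k))^{1/p}.
\]

\begin{theorem}\label{thm:cubes}
If $0<s<\sigma_p$, there is a random dyadic system with $L^p$ boundary exponent $s$, in which the dyadic points are fixed and the parents are chosen independently in different generations. If $s>\sigma_p$, no random dyadic system has $L^p$ boundary exponent $s$.
\end{theorem}

\begin{proof}
Let $s<\sigma_p$, and take the masks $e^k_z$ of Theorem~\ref{thm:masks}. We round them by exponential clocks, a device known from combinatorial optimization \cite{BNS}. Let $\xi^k_z$ be independent standard exponential random variables. The parent of $w\in Z^{k+1}$ is the point $z\in Z^k$ that minimizes $\xi^k_z/e^k_z(w)$. By a), this relation has the properties listed in \cite[Lemma 2.8]{HT}, with inner radius $\delta^k/3$. So it generates dyadic cubes as in \cite[Theorem 2.9]{HT} and \cite{HK}. In particular, $\bar Q^k_z\subseteq B(z,3\delta^k)$, and $\bar Q^k_z$ is the union of its descendants of any generation $l\ge k$.

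Fix $w,w'\in Z^{k+1}$, and write $a_z:=e^k_z(w)$, $a'_z:=e^k_z(w')$ and $D:=\sum_z|a_z-a'_z|$. If $a_za'_z>0$, then $z$ is the parent of both points with probability
\[
 \Big(\sum_\zeta\max\Big\{\frac{a_\zeta}{a_z},\frac{a'_\zeta}{a'_z}\Big\}\Big)^{-1}\ge\frac{\min\{a_z,a'_z\}}{\sum_\zeta\max\{a_\zeta,a'_\zeta\}} .
\]
Summing over $z$, we see that the two parents agree with probability at least $(1-D/2)/(1+D/2)\ge1-D$. Let $E_j$ be the event that the points of $Z^{j+1}(x)$ do not all have the same parent. Then $\Pro(E_j)\le Ng_j(x)$, and these events are independent.

If $B(x,\delta^l)$ meets two cubes of generation $k\le l$, then two points of $Z^l(x)$ have different ancestors in $Z^k$. Their ancestors in $Z^j$ belong to $Z^j(x)$, so all of $E_k,\dots,E_{l-1}$ occur. Thus $\beta^k_{\delta^l}\le N^{l-k}G_{k,l}$. Since $N^2\tau=\delta^t\le\delta^s$, Lemma~\ref{lem:product} gives the first claim.

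Conversely, suppose that a system has $L^p$ boundary exponent $s$. Given $B(x_0,R)$, choose $k$ so that $\delta^k$ is comparable to $R$ and the cubes of generation $k$ have diameter at most $R/2$. Let $E$ be the union of those that meet $B(x_0,R)$. For small $\eps$, the function $u(x):=\Pro(B(x,\eps R)\cap E\ne\emptyset)$ is a cut-off for $B(x_0,R)$, and $\Delta_{\eps R}u\le1_{B(x_0,3R)}\beta^k_{2\eps R}$. Hence $\kappa_p(\eps)=O(\eps^s)$, and $s\le\sigma_p$.
\end{proof}

\section{Wavelets of optimal smoothness}\label{sec:wavelets}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a metric space with a doubling measure, and let $s>0$ and $1\le p,q\le\infty$. The following are equivalent:
\begin{enumerate}
 \item[1)] $s<\sigma_p$;
 \item[2)] some wavelet basis describes $B^s_{p,q}$;
 \item[3)] some boundedly supported, H\"older-continuous wavelet basis describes $B^s_{p,q}$.
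\end{enumerate}
If $1<q\le p<\infty$, the same equivalence holds with $F^s_{p,q}$ in place of $B^s_{p,q}$.
\end{theorem}

We prove the two directions separately, each in a slightly stronger form.

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Let $1\le p_0\le\infty$ and $0<t<\sigma_{p_0}$. There is a boundedly supported, H\"older-continuous wavelet basis such that
\begin{equation}\label{eq:psireg}
 \|\osc_r\psi^k_\alpha\|_{p_0}\le C(r/\delta^k)^t\mu(B(y^k_\alpha,\delta^k))^{1/p_0-1/2},\qquad r\le\delta^k .
\end{equation}
For all $0<s<t$, this basis describes $B^s_{p,q}$ whenever $1\le p\le p_0$ and $1\le q\le\infty$, and it describes $F^s_{p,q}$ whenever $1<p,q<p_0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:masks} with $p_0$ and $t$ in place of $p$ and $s$, and use the system $h^k_z$. In this proof, constants may depend on $\delta$ and on the exponents. By Lemma~\ref{lem:product} and H\"older's inequality,
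\begin{equation}\label{eq:G}
 \|1_{B(z,\delta^k)}G_{k,l}\|_p\le\delta^{(l-k)t}\mu(B(z,\delta^k))^{1/p},\qquad z\in Z^k,\quad1\le p\le p_0 .
\end{equation}

\emph{The multiresolution.} The functions $\Phi^k_z:=(m^k_z)^{-1/2}\varphi^k_z$, $z\in Z^k$, are an orthonormal basis of their closed span $V_k$, and $V_k\subseteq V_{k+1}$ by \eqref{eq:refinement}. Let $P_kf:=\sum_z\langle f,\Phi^k_z\rangle\Phi^k_z$. Then $P_k1=1$, and the kernel of $P_k$ is bounded by $C\mu(B(x,\delta^k))^{-1}$ and vanishes for $d(x,y)\ge6\delta^k$. So the operators $P_k$ are uniformly bounded on every $L^p(\mu)$, and
\begin{equation}\label{eq:jackson}
 |P_kf-f|\le C\Delta_{6\delta^k}f .
\end{equation}
By the density of Lipschitz functions, $P_kf\to f$ as $k\to\infty$. This holds in $L^2(\mu)$ if $f\in L^2(\mu)$, and in $L^1$ on each ball if $f\in L^p(\mu)$. If $X$ is bounded, $V_k$ consists of the constants for all sufficiently negative $k$. If $X$ is unbounded, the kernel bound and $\mu(X)=\infty$ give $\|P_kf\|_2^2=\langle P_kf,f\rangle\to0$ as $k\to-\infty$, first for boundedly supported $f$ and then for all $f\in L^2(\mu)$.

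\emph{The wavelets.} By \eqref{eq:M3} and \eqref{eq:refinement}, we have $\langle\Phi^k_z,\Phi^{k+1}_{z'}\rangle=0$ for distinct $z,z'\in Z^k$, while $c_z:=\langle\Phi^k_z,\Phi^{k+1}_z\rangle>0$. Hence the vectors $\Phi^k_z+\Phi^{k+1}_z$, $z\in Z^k$, are orthogonal, with squared norms $2+2c_z$. Consider the reflection of $V_{k+1}$ that changes the sign of these vectors and fixes their orthogonal complement. It maps $\Phi^{k+1}_z$ to $-\Phi^k_z$ for every $z\in Z^k$. It therefore maps the remaining basis vectors to an orthonormal basis of $V_{k+1}\ominus V_k$, namely
\[
 \psi^k_w:=\Phi^{k+1}_w-\sum_{z\in Z^k}\frac{\langle\Phi^{k+1}_w,\Phi^k_z\rangle}{1+c_z}\big(\Phi^k_z+\Phi^{k+1}_z\big),\qquad w\in Z^{k+1}\setminus Z^k .
\]
Only the points $z\in B(w,2\delta^k)$ contribute, and their coefficients are at most one in absolute value. So $\psi^k_w$ vanishes outside $B(w,5\delta^k)$ and has the required size and H\"older continuity. It has mean zero, since it is orthogonal to each term of $\sum_z\varphi^k_z=1$. Thus we have a wavelet basis, and $\Psi^k=P_{k+1}-P_k$.

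\emph{Smoothness.} Let $F=\sum_za(z)\varphi^k_z$. Then $a(z)=\langle F,\varphi^k_z\rangle/m^k_z$, so \eqref{eq:osc} gives
\begin{equation}\label{eq:bernstein}
 \osc_{\delta^l}F\le C\,G_{k,l}\,A_{7\delta^k}F,\qquad l\ge k .
\end{equation}
On $B(z,\delta^k)$ we have $A_{7\delta^k}F\le CA_{8\delta^k}F(z)$. Using \eqref{eq:G} on each of these balls, and then the bounded overlap of the balls $B(z,8\delta^k)$, we obtain
\begin{equation}\label{eq:bernsteinp}
 \|G_{k,l}\,A_{7\delta^k}F\|_p\le C\delta^{(l-k)t}\|F\|_p,\qquad1\le p\le p_0 .
\end{equation}
Applied to $F=\psi^k_w$, with $k+1$ in place of $k$, these bounds prove \eqref{eq:psireg} for $r\le\delta^{k+1}$. For the remaining $r$ it follows from the size and the support of $\psi^k_w$.

\emph{The norms.} By \eqref{eq:jackson}, $|\Psi^kf|\le C\Delta_{\delta^{k-1}}f$. So the wavelet norms are dominated by the difference norms. For the converse, let $f\in L^p(\mu)$ and $j<l$, and write
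\[
 f=P_jf+\sum_{k=j}^{l-1}\Psi^kf+(f-P_lf),\qquad\text{where }|f-P_lf|\le\sum_{k\ge l}|\Psi^kf|\ \text{ a.e.}
\]
By \eqref{eq:bernstein} and $G_{j,l}\le2^{j-l}$, we have $\osc_{\delta^l}P_jf\to0$ pointwise as $j\to-\infty$. Hence, almost everywhere,
\begin{equation}\label{eq:pointwise}
 \Delta_{\delta^l}f\le\sum_{k\ge l}\big(|\Psi^kf|+A_{\delta^l}\Psi^kf\big)+C\sum_{k<l}G_{k+1,l}\,A_{7\delta^{k+1}}\Psi^kf .
\end{equation}
Together with \eqref{eq:bernsteinp}, this gives
\[
 \delta^{-ls}\|\Delta_{\delta^l}f\|_p\le C\sum_k\min\big\{\delta^{(k-l)s},\delta^{(l-k)(t-s)}\big\}\,\delta^{-ks}\|\Psi^kf\|_p .
\]
Young's inequality now yields $\|f\|_{B^s_{p,q}}\le C\|f\|_{b^s_{p,q}}$ for $0<s<t$.

Finally, let $1<p,q<p_0$. The uncentred maximal operator $M$ is bounded on $L^a(\ell^b)$ for all $1<a,b<\infty$ \cite{GLY}. This takes care of the first sum in \eqref{eq:pointwise}. For the second sum, \eqref{eq:G} and H\"older's inequality on each ball $B(z,\delta^k)$ show that
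\[
 \int G_{k,k+i}\,(A_{7\delta^k}F)\,H\,d\mu\le C\delta^{it}\int(MF)\big(M(H^{p_0'})\big)^{1/p_0'}\,d\mu,\qquad H\ge0,\quad i\ge0 .
\]
Since $p_0'<\min\{p',q'\}$, duality gives
\[
 \big\|(G_{k,k+i}\,A_{7\delta^k}F_k)_k\big\|_{L^p(\ell^q)}\le C\delta^{it}\|(F_k)_k\|_{L^p(\ell^q)} .
\]
So the terms with $l-k-1=i$ contribute at most $C\delta^{i(t-s)}\|f\|_{f^s_{p,q}}$ to $\|f\|_{F^s_{p,q}}$. Summing over $i\ge0$ completes the proof.
\end{proof}

\subsection{Necessity}

\begin{theorem}\label{thm:nec}
Let $1\le p\le\infty$ and $s>0$. Suppose that some wavelet basis satisfies
\begin{equation}\label{eq:hyp}
 \|f\|_{B^s_{p,q_1}}\le C\|f\|_{b^s_{p,q_2}}\qquad\text{for all }f\in L^p(\mu),
\end{equation}
where either $1\le q_1<\infty$ and $q_2=1$, or $q_1=q_2=\infty$. Then $s<\sigma_p$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:improve}, it suffices to show that $\kappa_p(\eps)=o(\eps^s)$. Here $\delta$ is the ratio of the given basis, and constants may depend on this basis and on the exponents.

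\emph{Cut-offs from wavelets.} Localization and doubling give
\[
 \sum_\alpha|\psi^k_\alpha(x)\psi^k_\alpha(y)|\le\frac{C\exp(-c'\,d(x,y)/\delta^k)}{\mu(B(x,\delta^k))}
\]
with $c'>0$. Hence the operators $\Psi^k$ are uniformly bounded projections on $L^p(\mu)$, and $\Psi^j\Psi^k=0$ for $j\ne k$. Since $\Psi^j1=0$, a Lipschitz function $f$ that vanishes outside a ball $B$ satisfies
\[
 \sup_X|\Psi^jf|\le C\delta^j\Lip(f),\qquad\|\Psi^jf\|_p\le C\delta^j\Lip(f)\,\mu(B)^{1/p}.
\]
For such $f$, put
\[
 T_kf:=f-\sum_{j\ge k+n_0}\Psi^jf,
\]
where $n_0$ is fixed so large that $|T_kf-f|\le1/4$ whenever $\Lip(f)\le\delta^{-k}$. Then $T_kf\in L^p(\mu)$, and
\begin{equation}\label{eq:T}
 \Psi^jT_kf=\Psi^jf\quad(j<k+n_0),\qquad\Psi^jT_kf=0\quad(j\ge k+n_0).
\end{equation}
In particular, $\|T_kf\|_{b^s_{p,1}}\le C\delta^{-ks}\|f\|_p$. Let $\Lambda(\lambda):=\min\{1,\max\{0,2\lambda-\frac12\}\}$. If $\Lip(f)\le\delta^{-k}$, then $\Lambda\circ T_kf$ agrees with $f$ wherever $f$ equals $0$ or $1$.

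Fix a ball $B(x_0,R)$, choose $k_0$ with $\delta^{k_0}\le R/16<\delta^{k_0-1}$, and put $E:=R^{-s}\mu(B(x_0,R))^{1/p}$. Let $f$ be a $(2/R)$-Lipschitz function with $1_{B(x_0,5R/4)}\le f\le1_{B(x_0,7R/4)}$. Then $v:=\Lambda\circ T_{k_0}f$ lies between the same two indicators, and $\|v\|_{B^s_{p,q_1}}\le CE$ by \eqref{eq:hyp}. Thus the numbers
\[
 \omega_k:=\delta^{-ks}\|\Delta_{8\delta^k}v\|_p\qquad\text{satisfy}\qquad\|(\omega_k)_k\|_{\ell^{q_1}}\le CE .
\]

\emph{Rebuilding $v$ on a smaller scale.} For $k\ge k_0$, let $Y^k$ be a $\delta^k$-net. For $y\in Y^k$, let $f^k_y$ be a $\delta^{-k}$-Lipschitz cut-off for $B(y,\delta^k)$. Then $u^k_y:=\Lambda\circ T_kf^k_y$ is a cut-off for the same ball. Put
\[
 c^k_y:=v_{B(y,\delta^k)},\qquad v_k:=\frac{\sum_yc^k_yu^k_y}{\sum_yu^k_y},\qquad a^k_y:=\max\{|c^k_y-c^k_{y'}|:\ y'\in Y^k\cap B(y,5\delta^k)\}.
\]
Since $3\delta^k<R/4$, the function $v_k$ is a cut-off for $B(x_0,R)$. By Lemma~\ref{lem:glue},
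\begin{equation}\label{eq:vk}
 |v_k(x)-v_k(x')|\le\sum_ya^k_y\,|u^k_y(x)-u^k_y(x')|\qquad\text{if }d(x,x')<\delta^k,
\end{equation}
and at most $N$ terms of this sum are non-zero. For each $k$, only finitely many $a^k_y$ are non-zero. By \eqref{eq:average}, $a^k_y\le C\Delta_{8\delta^k}v$ on $B(y,2\delta^k)$, so that
\begin{equation}\label{eq:af}
 \sum_ya^k_yf^k_y\le C\Delta_{8\delta^k}v .
\end{equation}

\emph{Averaging over scales.} Let $m\ge1$, and let $J$ be a non-empty subset of $\{k_0,\dots,k_0+m-1\}$. With independent random signs $\epsilon^k_y$, put
\[
 u:=\frac1{|J|}\sum_{k\in J}v_k,\qquad F:=\sum_{k\in J}T_k\Big(\sum_y\epsilon^k_y\,a^k_y\,f^k_y\Big).
\]
Then $u$ is a cut-off for $B(x_0,R)$. By \eqref{eq:T} and \eqref{eq:af},
\[
 \delta^{-js}\|\Psi^jF\|_p\le C\sum_{k\in J,\ k>j-n_0}\delta^{(k-j)s}\omega_k .
\]
So Young's inequality and \eqref{eq:hyp} give $\|F\|_{B^s_{p,\infty}}\le C\|(\omega_k)_{k\in J}\|_{\ell^{q_2}}$ for every choice of signs.

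Let $d(x,x')<\delta^{k_0+m}$. We use \eqref{eq:vk}, the Cauchy--Schwarz inequality, the Lipschitz continuity of $\Lambda$, and Khintchine's inequality, in this order. They give
\[
 |u(x)-u(x')|\le\frac C{|J|^{1/2}}\Big(\sum_{k\in J}\sum_y(a^k_y)^2\,|T_kf^k_y(x)-T_kf^k_y(x')|^2\Big)^{1/2}
 \le\frac C{|J|^{1/2}}\,\mathbb E|F(x)-F(x')| .
\]
For $r\le\delta^{k_0+m}$, we conclude that
\[
 \|\Delta_ru\|_p\le C|J|^{-1/2}\,\mathbb E\|\Delta_rF\|_p\le C\,r^s\,|J|^{-1/2}\,\|(\omega_k)_{k\in J}\|_{\ell^{q_2}} .
\]

If $q_1<\infty$, we let $J$ consist of one index $k$ with $\omega_k\le Cm^{-1/q_1}E$. If $q_1=q_2=\infty$, we let $J$ consist of all $m$ indices. In both cases $\|\Delta_ru\|_p\le Cm^{-\vartheta}r^sE$, where $\vartheta$ is $1/q_1$ or $1/2$. The constant depends neither on $m$ nor on the ball. Therefore $\kappa_p(\eps)\le Cm^{-\vartheta}\eps^s$ for all $\eps\le\delta^{m+1}/16$, and $m$ is arbitrary.
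\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Besov spaces, 1) implies 3) by Theorem~\ref{thm:exist} with $p_0=p$. Clearly 3) implies 2), and 2) implies 1) by Theorem~\ref{thm:nec}.

Now let $1<q\le p<\infty$. If $s<\sigma_p$, then $s<\sigma_{p_0}$ for some $p_0>p$ by \eqref{eq:monotone}, and Theorem~\ref{thm:exist} applies. Conversely, if a wavelet basis describes $F^s_{p,q}$, then
\[
 \|f\|_{B^s_{p,p}}\le\|f\|_{F^s_{p,q}}\le C\|f\|_{f^s_{p,q}}\le C\|f\|_{b^s_{p,1}},
\]
and Theorem~\ref{thm:nec} gives $s<\sigma_p$.
\end{proof}

The usual structure theory of Besov spaces now extends to the whole range $s<\sigma_p$. Let $B^s_{p,q}(X)$ be the Banach space with the norm $\|f\|_p+\|f\|_{B^s_{p,q}}$.

\begin{corollary}
If $0<s<\sigma_p$, then $B^s_{p,q}(X)$ is isomorphic to an $\ell^q$-sum of $\ell^p$-spaces. For $p,q<\infty$, it has an unconditional basis of boundedly supported H\"older-continuous functions. If $0<s_0<s_1<\sigma_p$ and $0<\theta<1$, then
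\[
 \big(B^{s_0}_{p,q_0}(X),B^{s_1}_{p,q_1}(X)\big)_{\theta,q}=B^{(1-\theta)s_0+\theta s_1}_{p,q}(X),\qquad1\le q,q_0,q_1\le\infty .
\]
\end{corollary}

\begin{proof}
Take the basis of Theorem~\ref{thm:exist} with $p_0=p$ and with $t$ larger than the smoothness indices involved. Since $\|\Psi^kf\|_p\le C\|f\|_p$ and $\|f\|_p\le\|P_0f\|_p+\sum_{k\ge0}\|\Psi^kf\|_p$, the norm of $B^s_{p,q}(X)$ is equivalent to
\[
 \|P_0f\|_p+\big\|(\delta^{-ks}\|\Psi^kf\|_p)_{k\ge0}\big\|_{\ell^q}.
\]
By H\"older's inequality and the bounded overlap of the supports, $\|\Psi^kf\|_p$ is comparable to the $\ell^p$-norm of the numbers $\mu(B(w,\delta^k))^{1/p-1/2}\langle f,\psi^k_w\rangle$. The same holds for $P_0f$ and the functions $\Phi^0_z$. Conversely, for coefficients of finite norm, the sum over the generations converges in $L^p(\mu)$. So the coefficient map, which does not depend on $s$ or $q$, is an isomorphism onto a weighted $\ell^q(\ell^p)$-space. This gives the first two claims, and the last one follows from \cite[Theorem 5.6.1]{BL}.
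\end{proof}

\subsection{The value of the exponent}

A \emph{weak tangent} of $X$ is a complete pointed measured Gromov--Hausdorff limit of spaces
\[
 \big(X,\ d/R_i,\ \mu/\mu(B(x_i,R_i)),\ x_i\big),
\]
where the points $x_i\in X$ and the radii $R_i>0$ are arbitrary. Recall that the $p$-modulus of a curve family is the infimum of $\int\varrho^p$ over the Borel functions $\varrho\ge0$ whose line integral along each curve of the family is at least one. The following theorem is proved in the Appendix.

\begin{theorem}\label{thm:tangent}
Let $1\le p<\infty$. Then $\sigma_p>1$ if and only if, in every weak tangent of $X$, the family of all non-constant rectifiable curves has $p$-modulus zero.
\end{theorem}

By Theorem~\ref{thm:main}, this is exactly the condition under which wavelets describe $B^s_{p,q}$ for some $s\ge1$.

In examples, $\sigma_p$ can be found as follows. Suppose that $\kappa_p(\eps)=O(\eps^a)$, and that $B^t_{p,\infty}(X)$ contains no non-constant functions for any $t>a$. Then $\sigma_p=a$, since otherwise the wavelets of Theorem~\ref{thm:exist} would be such functions. For instance, $\sigma_p=1$ in spaces with a $p$-Poincar\'e inequality, $1<p<\infty$; see \cite[Section 5]{Bau}.

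\begin{example}
Let $X$ be the Sierpi\'nski carpet with its self-similar measure, and let $1<p<\infty$ and $a:=d_w(p)/p$. Murugan and Shimizu \cite[Theorems 1.4 and 1.5]{MS} show that $B^t_{p,\infty}(X)$ consists of constants for $t>a$. They also show that every ball $B$ of radius $R$ has a cut-off with $\|u\|_{B^a_{p,\infty}}\le CR^{-a}\mu(B)^{1/p}$. Hence $\sigma_p=d_w(p)/p$, which exceeds one by \cite{Shi}. So wavelets describe $B^s_{p,q}$ on the carpet if and only if $s<d_w(p)/p$.
\end{example}

\begin{example}\label{ex:bernoulli}
Let $X=[0,1]$, and let $\mu$ divide the mass of each triadic interval among its three children in the proportions $m_1,m_2,m_3>0$, where $m_1=m_3\ne m_2$. This measure is doubling. For $1<p<\infty$, we claim that
\[
 \sigma_p=\frac1{p'}\log_3S,\qquad S:=\sum_{i=1}^3m_i^{1-p'} .
\]
This number exceeds one by Jensen's inequality.

Let $\nu$ be the analogous measure with the proportions $m_i^{1-p'}/S$. A triadic interval $I$ of length $3^{-l}$ satisfies $\mu(I)\nu(I)^{p-1}=S^{-l(p-1)}$. Summing over those $I$ that lie in a triadic interval $I_0$ of length $3^{-k}$, we get
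\[
 \sum_I\mu(I)\big(\nu(I)/\nu(I_0)\big)^p=S^{-(l-k)(p-1)}\mu(I_0).
\]
We build cut-offs that pass between $0$ and $1$ on such intervals $I_0$, following the normalized distribution function of $\nu$. They show that $\kappa_p(\eps)=O(\eps^a)$ with $a=(\log_3S)/p'$. In the other direction, let $I^+$ be the right neighbour of $I$. By H\"older's inequality and \eqref{eq:average},
\[
 \sum_{|I|=3^{-l}}|f_I-f_{I^+}|\le\Big(\sum_I\mu(I)|f_I-f_{I^+}|^p\Big)^{1/p}S^{l/p'}\le C\,3^{la}\,\|\Delta_{3^{1-l}}f\|_p .
\]
So $B^t_{p,\infty}(X)$ consists of constants for $t>a$, and the claim follows.

With $\lambda=1/p'$, the formula reads $\sigma_p=\lambda H(1/\lambda)$, where $H(x):=\log_3\sum_im_i^{1-x}$ has $H''>0$. Hence $\sigma_p$ is a strictly convex function of $1/p$. Now let $p_0\ne p_1$, and let $s_i<\sigma_{p_i}$ be close to $\sigma_{p_i}$. The midpoint $(1/p,s)$ of the two points $(1/p_i,s_i)$ then satisfies $s>\sigma_p$. If one wavelet basis described both spaces $B^{s_i}_{p_i,q}$, its elements would lie in $B^s_{p,\infty}(X)$ by H\"older's inequality, and so they would be constant. Thus the dependence of the basis on $p$ cannot be avoided.
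\end{example}

We end with three questions that our method does not settle.

\begin{openproblem}
Let $1<p<\infty$.
\begin{enumerate}
 \item Is there always a single wavelet basis that describes $B^s_{p,q}$ for all $s<\sigma_p$ at once?
 \item If $\kappa_p(\eps)=O(\eps^{\sigma_p})$, can boundedly supported wavelets satisfy \eqref{eq:psireg} with $p_0=p$ and $t=\sigma_p$?
 \item What is the exact range for $F^s_{p,q}$ when $p<q<\infty$? By \eqref{eq:monotone} and Theorems~\ref{thm:exist} and~\ref{thm:nec}, the condition $s<\sigma_q$ is sufficient and $s<\sigma_p$ is necessary.
\end{enumerate}
\end{openproblem}

\appendix

\section{Weak tangents}

Here we prove Theorem~\ref{thm:tangent}. We write $(X_i,\mu_i,x_i)$ for the rescaled spaces; they all have the same function $\kappa_p$. We use the standard compactness theory for uniformly doubling spaces, see \cite[Chapter 11]{HKST}. After passing to a subsequence, the spaces $X_i$ and a limit $(Y,\nu,y_0)$ can be embedded isometrically in one proper metric space $W$. There $x_i\to y_0$, $X_i\to Y$ locally in the Hausdorff sense, and $\mu_i\to\nu$ against compactly supported continuous functions. The measure $\nu$ is doubling on $Y$ with a structural constant.

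We also need the density of Lipschitz functions in energy \cite{AGS,EB}, in the following special case. Write $\lip_af(x):=\lim_{r\to0}\Lip(f|_{B(x,r)})$. Suppose that the non-constant rectifiable curves of $Y$ have $p$-modulus zero, where $1\le p<\infty$. Then every boundedly supported Lipschitz function $f$ on $Y$ is the limit in $L^p(\nu)$ of Lipschitz functions $f_n$ with $\|\lip_af_n\|_{L^p(\nu)}\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
\emph{Case $\sigma_p>1$.} Let $Y$ be a weak tangent, $y\in Y$ and $R>0$. Let $\Gamma$ consist of the rectifiable curves in the closed ball $\bar B(y,3R)$ of $Y$ that join $B(y,R/2)$ to a point at distance $3R$ from $y$. Every non-constant rectifiable curve has a subcurve in one of countably many such families. So it suffices to show that $\Gamma$ has modulus zero.

Let $\eps<1/8$ and $r:=\eps R$, and let $T$ be an $r$-net of $\bar B(y,3R)$; it is finite. Choose points $y^i,v^i\in X_i$ converging to $y$ and to each $v\in T$. In $X_i$, take a cut-off $u_i$ for $B(y^i,R)$ with
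\[
 \|\Delta_{6r}u_i\|_{L^p(\mu_i)}\le\big(\kappa_p(6\eps)+1/i\big)\,\mu_i(B(y^i,R))^{1/p}.
\]
Along a subsequence, the average of $u_i$ over $B(v^i,r)$ converges to a number $c_v$ for each $v\in T$. Put
\[
 a_v:=\max\{|c_v-c_{v'}|:\ v'\in T\cap B(v,3r)\},\qquad\varrho:=\frac1r\sum_{v\in T}a_v1_{B(v,2r)} .
\]
By \eqref{eq:average}, the corresponding differences of averages of $u_i$ are at most $C\Delta_{6r}u_i$ on $B(v^i,r)$, for large $i$. Also, $\nu(B(v,r/2))\le\liminf_i\mu_i(B(v^i,r))$. By doubling and bounded overlap,
\[
 \int\varrho^p\,d\nu\le Cr^{-p}\sum_va_v^p\,\nu(B(v,r/2))\le C_{y,R}\,\eps^{-p}\kappa_p(6\eps)^p .
\]
The right side tends to zero with $\eps$.

Let $\gamma\in\Gamma$. By connectedness, there are distinct $v_0,\dots,v_m\in T$ such that the balls $B(v_j,r)$ meet $\gamma$, consecutive balls intersect, and the first and the last ball contain the endpoints of $\gamma$. Then $c_{v_0}=1$ and $c_{v_m}=0$, so $\sum_ja_{v_j}\ge1$. Since $\gamma$ has length at least $r$ in each $B(v_j,2r)$, we get $\int_\gamma\varrho\ge1$. Hence $\Gamma$ has modulus zero.

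\emph{Case $\sigma_p=1$.} By Corollary~\ref{cor:improve}, $\liminf_{\eps\to0}\kappa_p(\eps)/\eps>0$. So there are $c>0$, numbers $\eps_i\to0$ and rescaled spaces $X_i$ such that
\begin{equation}\label{eq:lower}
 \|\Delta_{\eps_i}u\|_{L^p(\mu_i)}\ge c\,\eps_i\qquad\text{for every cut-off $u$ for $B(x_i,1)$ in $X_i$.}
\end{equation}
Pass to a limit $(Y,\nu,y_0)$. Suppose, for a contradiction, that its non-constant rectifiable curves have $p$-modulus zero, and let $\eta>0$.

Take Lipschitz functions $f,\zeta\colon Y\to[0,1]$ as follows. The function $f$ equals $1$ on $B(y_0,1.4)$ and $0$ outside $B(y_0,1.6)$. The function $\zeta$ equals $1$ where $1.3\le d(\cdot,y_0)\le1.7$, and it vanishes unless $1.2<d(\cdot,y_0)<1.8$. With $f_n$ as above, let $h$ be the truncation of $\zeta f_n+(1-\zeta)f$ to $[0,1]$. Since $(1-\zeta)\lip_af=0$, we have
\[
 \lip_ah\le\lip_af_n+\Lip(\zeta)\,|f_n-f| .
\]
For large $n$, we thus obtain a Lipschitz function with $1_{B(y_0,1.2)}\le h\le1_{B(y_0,1.8)}$ and $\|\lip_ah\|_{L^p(\nu)}<\eta$. By dominated convergence, we can fix $r<1/100$ such that $\|\osc_{10r}h\|_{L^p(\nu)}\le20\eta r$.

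Let $T$ be an $r$-net of $Y$. For $v\in T$, let $f_v$ be a $(2r)^{-1}$-Lipschitz cut-off for $B(v,2r)$ in $W$, and put
\[
 u:=\frac{\sum_vh(v)f_v}{\max\{1,\sum_vf_v\}},\qquad a_v:=\max\{|h(v)-h(v')|:\ v'\in T\cap B(v,9r)\}.
\]
For large $i$, we have $\sum_vf_v\ge1$ on $X_i\cap B(y_0,3)$, and the restriction of $u$ to $X_i$ is a cut-off for $B(x_i,1)$. If also $\eps_i<r$, Lemma~\ref{lem:glue} gives
\[
 \Delta_{\eps_i}u\le\frac{\eps_i}{2r}\sum_va_v1_{B(v,5r)}\qquad\text{on }X_i .
\]
Only finitely many $a_v$ are non-zero, and $a_v\le\osc_{10r}h$ on $B(v,r)\cap Y$. Therefore
\[
 \limsup_{i\to\infty}\frac{\|\Delta_{\eps_i}u\|_{L^p(\mu_i)}}{\eps_i}
 \le\frac Cr\Big(\sum_va_v^p\,\nu(\bar B(v,5r))\Big)^{1/p}\le\frac Cr\|\osc_{10r}h\|_{L^p(\nu)}\le C\eta,
\]
with $C$ structural. For small $\eta$, this contradicts \eqref{eq:lower}.
\end{proof}

\end{document}
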